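\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\RN}{\mathbb{R}^n}
\newcommand{\LMP}{L^m_p(\RN)}
\newcommand{\LP}{L_p(\RN)}
\newcommand{\VP}{\mathbf{P}}
\newcommand{\Pc}{\mathcal{P}_{m-1}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}_{m,p,E}(\VP)}
\newcommand{\PME}{\|\VP\|_{m,p,E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{\bf A short proof of the variational criterion\\ for traces of Sobolev jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E\subset\RN$ be closed and let $n<p<\infty$. Shvartsman proved that a field of polynomials on $E$ is the $(m-1)$-jet of a function in $\LMP$ exactly when its variation over ``sparse'' families of two point subsets of $E$ is finite. We give a short self-contained proof of this theorem.

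For a finite set we use Whitney's extension formula, taking the base point of each Whitney cube from a net of $E$ whose mesh is the size of that cube. When the nets are nested, the base points of neighboring cubes either coincide or are well separated, and the required estimate can be read off cube by cube. Compactness gives the general case. The lacunae of Whitney cubes, on which the original proof is built, are not needed.
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Definitions and main results.}

Fix integers $m,n\ge1$ and an exponent $p\in(n,\infty)$. The homogeneous Sobolev space $\LMP$ consists of the locally integrable functions $F$ on $\RN$ for which the seminorm
$$
\|F\|_{\LMP}:=\sum_{|\alpha|=m}\|D^\alpha F\|_{\LP}
$$
is finite, the derivatives being distributional. As $p>n$, such a function has a representative of class $C^{m-1}$, and we always work with it. Its Taylor polynomial of degree $m-1$ at $x$ is denoted by $T_x[F]$.

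Let $\Pc$ be the space of polynomials on $\RN$ of degree at most $m-1$, and let $E\subset\RN$ be a non-empty closed set. A \emph{Whitney field} on $E$ is a family $\VP=\{P_x\in\Pc:x\in E\}$. A function $F$ \emph{agrees with} $\VP$ if $T_x[F]=P_x$ for all $x\in E$. Put
$$
\PME:=\inf\{\|F\|_{\LMP}: F\in\LMP\text{ agrees with }\VP\},
$$
where $\inf\emptyset=\infty$.

\begin{problem}\label{problem}
Decide from $\VP$ alone whether $\PME$ is finite, and find its order of magnitude.
\end{problem}

For $p=\infty$ the answer is the theorem of Whitney \cite{W} and Glaeser \cite{G}. For finite $p>n$ it is due to Shvartsman, who treated $m=1$ in \cite{Sh1} and arbitrary $m$ in \cite{Sh2,Sh4}. Li \cite{Li} has since obtained a linear extension operator for jets in fractional Sobolev spaces. For the related problem in which only the values of $F$ are prescribed, see Fefferman, Israel and Luli \cite{FIL}.

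As in \cite{Sh4}, distances are measured in the norm $\|x\|=\max_i|x_i|$, and cubes are closed and axis-parallel. We write $Q(c,r)=\{x:\|x-c\|\le r\}$ and $\lambda Q(c,r)=Q(c,\lambda r)$. A cube $Q$ has center $c_Q$ and side length $\ell_Q=\diam Q$.

\begin{definition}[{\cite[Definition 1.2]{Sh4}}]\label{sparse}
Let $\gamma\ge1$. Call a cube $Q$ a \emph{witness} for a two point set $\{x,y\}$ if
$$
x,y\in\gamma Q\qquad\text{and}\qquad \ell_Q\le\gamma\|x-y\|.
$$
A family of two point sets is \emph{$\gamma$-sparse} if its members have pairwise disjoint witnesses.
\end{definition}

For distinct $x,y\in E$ put
$$
V(x,y):=\sum_{|\alpha|\le m-1}
\frac{|D^\alpha P_x(x)-D^\alpha P_y(x)|^p}{\|x-y\|^{(m-|\alpha|)p-n}},
$$
and let
$$
\Nc:=\sup\Big\{\sum_{i=1}^k V(x_i,y_i)\Big\}^{1/p},
$$
where $\{\{x_i,y_i\}:i=1,\dots,k\}$ runs over the finite $\gamma$-sparse families of two point subsets of $E$. Empty suprema are taken to be $0$.

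Our aim is a new proof of the main result of \cite{Sh4}, Theorem 1.3 there.\footnote{Statements of \cite{Sh4} are numbered as in the arXiv version.} The absolute constant $\gamma$ of that theorem is made explicit.

\begin{theorem}[Variational criterion]\label{main}
Let $\gamma=180$. A Whitney field $\VP$ on a closed set $E\subset\RN$ agrees with some $C^{m-1}$-function $F\in\LMP$ if and only if $\Nc<\infty$. Moreover,
$$
\PME\sim\Nc
$$
with constants depending only on $m$, $n$ and $p$.
\end{theorem}

The proof works for every $\gamma\ge180$ if the constants may also depend on $\gamma$. With no extra work it also gives Shvartsman's criterion \cite[Theorem 1.8]{Sh4} in terms of the sharp maximal function
$$
\VP^\sharp(u):=\sup_{x,y\in E,\ x\ne y}\
\frac{|P_x(u)-P_y(u)|}{\|u-x\|^m+\|u-y\|^m},\qquad u\in\RN .
$$

\begin{theorem}\label{sharp}
For every Whitney field on $E$ we have $\PME\sim\|\VP^\sharp\|_{\LP}$, with constants depending only on $m$, $n$ and $p$.
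\end{theorem}

Finally, one more paragraph recovers the linear extension theorem of \cite[Theorem 1.11 and Remark 1.12]{Sh4}.

\begin{theorem}\label{linear}
Let $\PME<\infty$, and let $F$ be given by Whitney's linear formula \eqref{formula}, where $a_Q$ is a point of $E$ nearest to $Q$. Then $F$ belongs to $\LMP$, agrees with $\VP$, and satisfies $\|F\|_{\LMP}\le C(m,n,p)\,\PME$.
\end{theorem}

We do not revisit the other results of \cite{Sh4}, such as those on graphs of bounded degree or on the spaces $W^m_p(\RN)$.

\subsection{Our approach: base points in nested nets.}

The difficult half of Theorem \ref{main} is the sufficiency. Whitney's method assigns to each Whitney cube $Q$ a nearby \emph{base point} $a_Q\in E$ and glues the polynomials $P_{a_Q}$ together. On $Q$, the derivatives of order $m$ of the result are controlled by the differences $P_{a_K}-P_{a_Q}$ over the neighbors $K$ of $Q$. One would like to use $Q$ as a witness for $\{a_Q,a_K\}$. With nearest points this fails, because $\|a_Q-a_K\|$ can be positive and much smaller than $\ell_Q$.

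In \cite{Sh4} this is overcome by grouping the Whitney cubes into \emph{lacunae}, whose properties are established in \cite{Sh3}. A ``projector'' from lacunae to $E$ is then constructed by a case analysis \cite[Theorem 6.6]{Sh4}. To show that the extension is a Sobolev function across $E$, the proof further uses Whitney's $C^{m-1}$ theorem, Brudnyi's description of $L^1_p$ by local oscillations, and a partition theorem for families of cubes due to Brudnyi, Kotljar and Dolnikov.

We replace all of this by two steps.

\smallskip
(i) \emph{The base point is chosen according to the size of the cube.} Take nested $2^j$-nets $E_j$ of $E$, and pick $a_Q\in E_j$ when $\ell_Q=2^j$. The base points of two neighboring cubes then lie in a common net of mesh comparable to $\ell_Q$. So they are equal or well separated (Lemma \ref{key}).

\smallskip
(ii) \emph{Only finite sets are extended.} For these the extension is a polynomial near each point of $E$, so no regularity across $E$ has to be proved. Closed sets follow from the finite intersection property.

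\smallskip
The ingredients have precedents. Nested nets are standard in metric geometry; see, e.g., \cite{HM}. Shvartsman uses them, and the separation of their points, inside the construction of his projector (\cite[Section 4]{Sh3}, \cite[Subsection 6.2]{Sh4}). The alternative ``equal or well separated'' is property (ii) of that projector. The new observation is that the nets yield this alternative directly, with no lacunae, and that the criterion needs nothing more. A passage from finite to infinite sets by a limit also appears in \cite{FIL}. Our proof of the necessity is essentially that of \cite[Section 5 and Proposition 7.1]{Sh4}.

Apart from basic analysis, we use only the Sobolev--Poincar\'e inequality and the Hardy--Littlewood maximal theorem. No result of \cite{Sh1,Sh2,Sh3,Sh4} is assumed.

\section{Polynomials and the Sobolev--Poincar\'e inequality.}

From now on $\gamma=180$. The letter $C$ and the constants implicit in $\sim$ depend only on $m,n,p$. We write $\nabla^mF:=\sum_{|\alpha|=m}|D^\alpha F|$, so that $\|\nabla^mF\|_{\LP}\sim\|F\|_{\LMP}$.

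\begin{lemma}\label{poly}
Let $Q$ be a cube.

{\rm(a)} $\|D^\beta P\|_{L_p(Q)}\le C\ell_Q^{-|\beta|}\|P\|_{L_p(Q)}$ for all $P\in\Pc$ and all $\beta$.

{\rm(b)} If $Q$ is a witness for $\{x,y\}\subset E$, then
$$
V(x,y)\sim \ell_Q^{-mp}\int_Q|P_x-P_y|^p .
$$
\end{lemma}

\begin{proof}
For $P\in\Pc$ and $x\in\gamma Q$ we have
\begin{equation}\label{norms}
\sum_{|\alpha|\le m-1}\ell_Q^{|\alpha|p+n}\,|D^\alpha P(x)|^p\sim\int_Q|P|^p .
\end{equation}
Indeed, by translation and scaling we may take $Q=Q(0,\frac12)$. The left side is then a positive continuous function of $(x,P)$ on the compact set $\gamma Q\times\{P:\|P\|_{L_p(Q)}=1\}$.

Averaging \eqref{norms} over $x\in Q$ gives (a). In (b) we have $\ell_Q/\gamma\le\|x-y\|\le\gamma\ell_Q$, so it suffices to apply \eqref{norms} to $P=P_x-P_y$.
\end{proof}

We use the Sobolev--Poincar\'e inequality in the following form; see \cite{M} or \cite[Subsection 2.2]{FIL}. If $n<q\le p$, $F\in\LMP$, $|\beta|\le m-1$, and $u,y$ lie in a cube $Q$, then
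\begin{equation}\label{SP}
|D^\beta(F-T_y[F])(u)|\le C(m,n,q)\,\|u-y\|^{m-|\beta|-n/q}\,\|\nabla^mF\|_{L_q(Q)}.
\end{equation}
The maximal theorem \cite[Chapter I]{St} states that the operator
$$
\mathcal M[h](u):=\sup_{r>0}\frac1{|Q(u,r)|}\int_{Q(u,r)}|h|
$$
is bounded on $L_s(\RN)$ for $s>1$. The next two lemmas are standard consequences.

\begin{lemma}\label{pointwise}
For each $F\in\LMP$ there is a function $g\ge0$ such that $\|g\|_{\LP}\le C\|F\|_{\LMP}$ and
$$
|D^\beta(F-T_y[F])(u)|\le C\|u-y\|^{m-|\beta|}g(u)
$$
for almost every $u$, all $y\in\RN$ and all $|\beta|\le m-1$.
\end{lemma}

\begin{proof}
Let $q=(n+p)/2$ and $g=(\mathcal M[(\nabla^mF)^q])^{1/q}$. The norm bound is the maximal theorem with $s=p/q$. The pointwise bound is \eqref{SP} for $Q=Q(u,\|u-y\|)$.
\end{proof}

Give $C^{m-1}(\RN)$ the metrizable topology of locally uniform convergence of the derivatives of order at most $m-1$.

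\begin{lemma}\label{compact}
For $x_0\in\RN$, $P\in\Pc$ and $0\le\lambda<\infty$, the set
$$
\Kc(x_0,P,\lambda):=\{F\in\LMP:\ T_{x_0}[F]=P,\ \|F\|_{\LMP}\le\lambda\}
$$
is compact in $C^{m-1}(\RN)$.
\end{lemma}

\begin{proof}
Apply \eqref{SP} with $q=p$ to the members of this set. The choice $y=x_0$ shows that their derivatives of order at most $m-1$ are locally uniformly bounded. The choice $|\beta|=m-1$ shows that those of order $m-1$ are uniformly H\"older continuous. By the Arzel\`a--Ascoli theorem the set is relatively compact. It is closed because, for $p>1$, the $L_p$-norm is lower semicontinuous under convergence of distributions.
\end{proof}

\section{Whitney cubes and nested nets.}

\subsection{Whitney's extension formula.}

We recall the classical construction \cite{W}, \cite[Chapter VI]{St}, in order to have absolute constants. Let $W$ be the family of maximal dyadic cubes $Q$ such that $3Q\cap E=\emptyset$. These cubes have disjoint interiors, and their union is $\RN\setminus E$.

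Let $Q\in W$. Its dyadic parent is centered at a vertex of $Q$, and the triple of the parent meets $E$. Hence
\begin{equation}\label{center}
\tfrac32\ell_Q<\dist(c_Q,E)\le\tfrac72\ell_Q,
\end{equation}
and therefore
\begin{equation}\label{dist}
\tfrac12\ell_Q<\dist(z,E)\le\tfrac92\ell_Q\qquad\text{for all }z\in2Q.
\end{equation}

Let $N(Q):=\{K\in W:2K\cap2Q\ne\emptyset\}$ be the set of \emph{neighbors} of $Q$. By \eqref{dist}, the ratio of the sides of two neighbors is less than $9$. It is also a power of $2$, so
\begin{equation}\label{neighbors}
\tfrac18\ell_Q\le\ell_K\le8\ell_Q\qquad\text{for all }K\in N(Q).
\end{equation}
In particular, $\#N(Q)\le C$.

Fix a smooth function $\psi\ge0$ supported in $Q(0,1)$ and equal to $1$ on $Q(0,\frac12)$. Put $\psi_Q(z)=\psi((z-c_Q)/\ell_Q)$. Define $\varphi_Q=\psi_Q/\sum_{K\in W}\psi_K$ off $E$, and $\varphi_Q=0$ on $E$. On $2Q$ the denominator is at least $1$ and involves only neighbors of $Q$. Thus $\varphi_Q$ is smooth and supported in $2Q$, and
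\begin{equation}\label{unity}
\sum_{Q\in W}\varphi_Q=1\ \text{ off }E,\qquad
|D^\beta\varphi_Q|\le C\ell_Q^{-|\beta|}\ \text{ for }|\beta|\le m.
\end{equation}

Given base points $a_Q\in E$, $Q\in W$, Whitney's extension of $\VP$ is
\begin{equation}\label{formula}
F(z):=\begin{cases}
P_z(z),& z\in E,\\[1mm]
\sum_{Q\in W}\varphi_Q(z)P_{a_Q}(z),& z\notin E.
\end{cases}
\end{equation}

\subsection{The choice of base points.}\label{nets}

Suppose that $E$ is finite. Call a set \emph{$r$-separated} if distinct points of it are at distance at least $r$. We define sets $E_j\subset E$, $j\in\mathbb Z$, by downward induction. For all $j$ with $2^j>\diam E$, let $E_j$ consist of one fixed point of $E$. For smaller $j$, let $E_j$ be a maximal $2^j$-separated subset of $E$ containing $E_{j+1}$. Then for every $j$
$$
E_{j+1}\subset E_j,\qquad E_j\text{ is $2^j$-separated},\qquad
\dist(x,E_j)<2^j\ \text{ for all }x\in E.
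$$

\emph{For $Q\in W$ with $\ell_Q=2^j$, let $a_Q$ be a point of $E_j$ nearest to $c_Q$.} By \eqref{center},
\begin{equation}\label{base}
\|a_Q-c_Q\|\le\tfrac72\ell_Q+\ell_Q=\tfrac92\ell_Q .
\end{equation}

\begin{lemma}\label{key}
Let $Q\in W$ and $K\in N(Q)$. If $a_K\ne a_Q$, then both $Q$ and $\frac12Q$ are witnesses for $\{a_Q,a_K\}$.
\end{lemma}

\begin{proof}
Let $\ell_Q=2^j$. Since $\ell_K\ge2^{j-3}$ and the nets are nested, $a_Q$ and $a_K$ both lie in $E_{j-3}$. Hence $\ell_Q\le8\|a_Q-a_K\|$. Next, by \eqref{base} and \eqref{neighbors},
$$
\|a_K-c_Q\|\le\|a_K-c_K\|+\|c_K-c_Q\|\le\tfrac92\ell_K+(\ell_K+\ell_Q)\le45\ell_Q .
$$
So $a_Q,a_K\in90Q=\gamma(\frac12Q)$.
\end{proof}

\section{The variational criterion: a proof of Theorems \ref{main} and \ref{sharp}.}

Both theorems follow from the chain of inequalities
\begin{equation}\label{chain}
\Nc\le C\|\VP^\sharp\|_{\LP}\le C'\,\PME\le C''\Nc ,
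\end{equation}
in which infinite values are allowed. The function $\VP^\sharp$ is measurable, being a supremum of continuous functions.

\subsection{Necessity.}

Let $\{x_i,y_i\}\subset E$, $i=1,\dots,k$, have pairwise disjoint witnesses $Q_i$. Every $u\in Q_i$ is within $\gamma\ell_{Q_i}$ of both $x_i$ and $y_i$. Hence $|P_{x_i}-P_{y_i}|\le C\ell_{Q_i}^m\VP^\sharp$ on $Q_i$, and Lemma \ref{poly}(b) gives
$$
\sum_{i=1}^kV(x_i,y_i)\le C\sum_{i=1}^k\int_{Q_i}(\VP^\sharp)^p\le C\int_{\RN}(\VP^\sharp)^p .
$$
This is the first inequality in \eqref{chain}.

Now let $F\in\LMP$ agree with $\VP$, and take $g$ from Lemma \ref{pointwise}. For almost every $u$ and all $x,y\in E$,
\begin{align*}
|P_x(u)-P_y(u)|&\le|F(u)-P_x(u)|+|F(u)-P_y(u)|\\
&\le C(\|u-x\|^m+\|u-y\|^m)\,g(u).
\end{align*}
Thus $\VP^\sharp\le Cg$ almost everywhere, which gives the second inequality.

\subsection{Sufficiency for finite sets.}

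\begin{proposition}\label{finite}
Let $E$ be finite, and let $F$ be given by \eqref{formula} with the base points of Subsection \ref{nets}. Then $F\in C^\infty(\RN)$, $F$ agrees with $\VP$, and
$$
\|F\|_{\LMP}\le C_0\,\Nc,\qquad C_0=C_0(m,n,p).
$$
\end{proposition}

\begin{proof}
Let $x\in E$, $Q\in W$ and $z\in2Q$. By \eqref{dist}, $\ell_Q<2\|z-x\|$. So, by \eqref{base},
$$
\|a_Q-x\|\le\tfrac92\ell_Q+\ell_Q+\|z-x\|<12\|z-x\| .
$$
Since $E$ is finite, this forces $a_Q=x$ once $z$ is close enough to $x$. Hence $F=P_x$ near $x$. It follows that $F$ is smooth on $\RN$ and agrees with $\VP$.

Fix $Q\in W$. On $2Q$ we have
$$
F=P_{a_Q}+\sum_{K\in N(Q)}\varphi_K\,(P_{a_K}-P_{a_Q}),
$$
and the derivatives of order $m$ of $P_{a_Q}$ vanish. Leibniz's rule, \eqref{neighbors}, \eqref{unity} and Lemma \ref{poly}(a) therefore give
\begin{equation}\label{local}
\int_Q(\nabla^mF)^p\le C\max_{K\in N(Q)}\ \ell_Q^{-mp}\int_Q|P_{a_K}-P_{a_Q}|^p .
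\end{equation}

Let $W'$ be the set of cubes $Q\in W$ for which the left side is positive. For $Q\in W'$ choose a neighbor $K$ attaining the maximum, and put $b_Q:=a_K$. Then $b_Q\ne a_Q$. By Lemma \ref{key}, $Q$ is a witness for $\{a_Q,b_Q\}$, so \eqref{local} and Lemma \ref{poly}(b) yield
\begin{equation}\label{cube}
\int_Q(\nabla^mF)^p\le C\,V(a_Q,b_Q),\qquad Q\in W'.
\end{equation}

Several cubes may produce the same pair. However, a pair $\{x,y\}$ has at most $C$ dyadic witnesses, since each of them satisfies $\ell_Q\sim\|x-y\|$ and $x\in\gamma Q$. For each pair that occurs, keep one of the cubes producing it for which the left side of \eqref{cube} is largest. Let $W''$ be the finite set of cubes kept.

The cubes $\frac12Q$, $Q\in W''$, are pairwise disjoint. By Lemma \ref{key} they are witnesses for the pairs $\{a_Q,b_Q\}$, so these pairs form a $\gamma$-sparse family. Since $E$ has measure zero,
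\begin{align*}
\int_{\RN}(\nabla^mF)^p&=\sum_{Q\in W'}\int_Q(\nabla^mF)^p
\le C\sum_{Q\in W''}\int_Q(\nabla^mF)^p\\
&\le C\sum_{Q\in W''}V(a_Q,b_Q)\le C\,\Nc^p .\qedhere
\end{align*}
\end{proof}

\subsection{Sufficiency for closed sets.}

Let $E$ be closed and suppose that $\lambda:=C_0\,\Nc<\infty$. Fix $x_0\in E$ and consider the sets
$$
\Kc_x:=\{F\in\Kc(x_0,P_{x_0},\lambda):\ T_x[F]=P_x\},\qquad x\in E.
$$
They are closed subsets of the compact set of Lemma \ref{compact}.

Given $x_1,\dots,x_k\in E$, apply Proposition \ref{finite} to the restriction of $\VP$ to $S=\{x_0,x_1,\dots,x_k\}$. A $\gamma$-sparse family in $S$ is also one in $E$, so the resulting function has seminorm at most $\lambda$. It therefore lies in $\Kc_{x_1}\cap\dots\cap\Kc_{x_k}$.

By the finite intersection property, some $F$ belongs to every $\Kc_x$. This $F$ agrees with $\VP$ on $E$, and $\|F\|_{\LMP}\le C_0\,\Nc$. The last inequality in \eqref{chain} follows, and Theorems \ref{main} and \ref{sharp} are proved.\qed

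\section{The classical Whitney operator: a proof of Theorem \ref{linear}.}

Let $a_Q$ be a point of $E$ nearest to $Q$; by \eqref{center}, $a_Q\in7Q$. Let $G\in\LMP$ agree with $\VP$, and take $g$ from Lemma \ref{pointwise} applied to $G$. The function $H_Q:=\varphi_Q(P_{a_Q}-G)$ is supported in $2Q$. By Leibniz's rule, \eqref{unity} and Lemma \ref{pointwise},
$$
\nabla^mH_Q\le C\,(g+\nabla^mG)\,\chi_{2Q}\qquad\text{almost everywhere}.
$$
The cubes $2Q$ have bounded overlap, since $\#N(Q)\le C$. Hence the finite partial sums of $\sum_QH_Q$ have seminorm at most $\mu:=C\|G\|_{\LMP}$. They also vanish near $E$, so they lie in $\Kc(x_0,0,\mu)$ for any fixed $x_0\in E$.

These partial sums converge pointwise on $\RN$ to $F-G$. By Lemma \ref{compact} a subsequence converges in $C^{m-1}(\RN)$. Therefore $\|F-G\|_{\LMP}\le\mu$, and $T_x[F-G]=0$ for all $x\in E$. So $F$ agrees with $\VP$ and $\|F\|_{\LMP}\le C\|G\|_{\LMP}$. Taking the infimum over $G$ finishes the proof.\qed

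\end{document}
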